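\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}
\title{On the Vinberg Family beyond K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We continue the Vinberg family of Jacobian elliptic fibrations to the lattice $T=H\oplus H\oplus D_{19}(-1)$, whose period domain has dimension $21$. No surface of geometric genus one has so many periods. We show that the general Hodge structure on $T$ nevertheless comes from a fibration over $\PP^1$ with a section, whose fibers are principally polarized abelian fourfolds. These fibrations are obtained by deforming the Jacobians of a pencil of genus four curves on a K3 surface of degree twelve.
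\end{abstract}
\maketitle

\section{Introduction}

Let $T$ be a lattice of signature $(2,d)$. Let $\mathscr D^+(T)$ be one of the two components of
\[
\big\{[Z]\in\PP(T\otimes\CC)\colon\ Z\cdot Z=0,\ Z\cdot\overline Z>0\big\},
\]
and let $\mathrm O^+(T)$ be its stabilizer. The quotient $\mathrm O^+(T)\backslash\mathscr D^+(T)$ is a quasi-projective variety of dimension $d$. It classifies Hodge structures of K3 type on $T$, that is, polarized Hodge structures of weight two with $h^{2,0}=1$. This article is about the geometric origin of these Hodge structures for the lattices
\[
T_n=H\oplus H\oplus D_n(-1),\qquad d=n+2,
\]
where $H$ is the hyperbolic plane.

For small $n$ they come from elliptic K3 surfaces with a section. Vinberg \cite{Vin10,Vin18} showed that the rings of modular forms are polynomial rings for $3\le n\le8$, and Clingher, Malmendier and Williams \cite{CMW} identified generators with Weierstrass coefficients. Laza and O'Grady \cite{LO} studied the higher members of the sequence. The cases $n=16,17,18$ correspond to double quadrics, quartic surfaces and double EPW sextics. The lattice $T_{19}$ belongs to O'Grady's hyperk\"ahler tenfolds with a polarization of degree $12$ and divisibility $3$, whose general member is supplied by deformation theory; see \cite{GHS}. No known compact hyperk\"ahler manifold has a polarized period domain of larger dimension.

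The fibration over a line, on which the theory for small $n$ rests, is lost along the way. Elliptic K3 surfaces with a section have only $18$ moduli. Curves of higher genus do not help, since by Noether's formula the transcendental lattice of a surface with $p_g=1$ has rank at most $21$, while $T_{19}$ has rank $23$. We will restore the fibration by allowing abelian varieties as fibers.

Let $\Sigma=\{t_1,\dots,t_\delta\}\subset\PP^1$, and let $\mathcal A\to\PP^1\setminus\Sigma$ be a principally polarized abelian scheme of relative dimension $g$. Let $\VV$ be the local system of first integral cohomology groups. We call $\mathcal A$ an \emph{abelian pencil of K3 type} if the monodromy around each $t_i$ is the Picard--Lefschetz transvection in a primitive vector and the canonical extension of the Hodge bundle is
\begin{equation}\label{eq:F}
F\cong\OO(2)\oplus\OO(1)^{\oplus(g-1)}.
\end{equation}
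For $g=1$ these are the Jacobian elliptic K3 surfaces with $24$ nodal fibers. In general, writing $j$ for the inclusion of $\PP^1\setminus\Sigma$, the lattice
\[
\Lambda_{\mathcal A}=H^1(\PP^1,j_*\VV)/\text{torsion}
\]
has rank $\delta-4g$ and carries a Hodge structure of K3 type. The \emph{transcendental lattice} $T_{\mathcal A}$ is the smallest primitive sublattice whose complexification contains $H^{2,0}$.

We start from a pencil of genus four curves on a K3 surface of degree twelve. Its Jacobian fibration has one more modulus than the pencil itself. In the new direction a rank two group of algebraic classes acquires periods, and the ratio of these periods is computed by the eigenvalues of a $3\times3$ matrix. That ratio changes when the pencil moves on a fixed surface. The single new modulus therefore adds two periods to the nineteen of the K3 surface.

The construction uses Mukai's model of these surfaces \cite{Muk} and Zucker's Hodge theory over a curve \cite{Zuc76,Zuc79}. The behavior of subbundles under isomonodromic deformation, which underlies Proposition~\ref{prop:moduli}, was studied by Biswas, Heu and Hurtubise \cite{BHH} and by Landesman and Litt \cite{LL}. For the derivative of the period map of an elliptic surface, see Shepherd-Barron \cite{SB}.

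\section*{Statement of results}

\begin{theorem}\label{thm:main}
Let $T=H\oplus H\oplus D_{19}(-1)$.
\begin{enumerate}[label=(\roman*),wide,labelindent=0pt,itemsep=4pt]
\item\label{partI}
Let $o$ be a general point on a general polarized K3 surface of degree twelve. The hyperplane sections with a triple point at $o$ form a pencil, and their Jacobians form an abelian pencil of K3 type with $g=4$ and $\delta=40$. Its deformation space $\mathscr M$ is smooth, of dimension $22$ modulo $\operatorname{Aut}(\PP^1)$, and the very general member has transcendental lattice $T$. The period map
\[
\mathscr M\longrightarrow\mathscr D^+(T)
\]
is generically a submersion.
\item\label{partII}
Every point of a dense Zariski open subset of $\mathrm O^+(T)\backslash\mathscr D^+(T)$ is the period of an abelian pencil of K3 type with $g=4$ and $\delta=40$.
\item\label{partIII}
Every irreducible rational Hodge structure of K3 type whose quadratic space embeds in $T\otimes\QQ$ is Hodge isometric to $T_{\mathcal A}\otimes\QQ$ for a member $\mathcal A$ of $\mathscr M$. This applies to all those of dimension at most $20$, and to all those on $T_n\otimes\QQ$ with $n\le19$.
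\end{enumerate}
\end{theorem}

Thus a single family of abelian fourfolds over $\CC(t)$ has as many periods as the largest known hyperk\"ahler families. Up to isogeny of Hodge structures, it contains every projective K3 surface of Picard number at least two, elliptic or not, and the whole sequence $T_n$ through $n=19$.

The theorem does not reach $n=20$, the first case beyond the known hyperk\"ahler manifolds; Remark~\ref{rem:20} explains the obstacle. We also obtain neither equations for the general member of $\mathscr M$ nor generators for the ring of modular forms.

\section{Abelian pencils of K3 type}

\subsection{Facts about abelian schemes over a punctured line}\label{ssec:facts}
Fix an abelian pencil of K3 type and a coordinate $t$ with $\infty\notin\Sigma$. Write $\Omega=\Omega^1_{\PP^1}$. Let $(E,\nabla)$ be the extension of $\VV\otimes\OO$ with nilpotent residues $R_i$. It carries a symplectic form $\langle\ ,\ \rangle$, and $F\subset E$ is a Lagrangian subbundle. Since $R_i$ has rank one, there is a linear form $\ell_i$ on $E_{t_i}$ with
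\[
\langle R_iv,v'\rangle=\ell_i(v)\,\ell_i(v').
\]
The Kodaira--Spencer form $\theta(v,v')=\langle\nabla v,v'\rangle$ on $F$ has polar part $\ell_i^2\,dt/(t-t_i)$. In a suitable symplectic basis, the period matrix near $t_i$ is
\begin{equation}\label{eq:tau}
\tau=\frac{\log(t-t_i)}{2\pi\sqrt{-1}}\operatorname{diag}(1,0,\dots,0)+\tau'(t).
\end{equation}
Here $\tau'$ is holomorphic, and its lower right block of size $g-1$ has positive definite imaginary part.

By \cite{Zuc79}, the group $H^1(\PP^1,j_*\VV)$ has a Hodge structure of weight two, polarized by cup product, with
\[
H^{2,0}=H^0(F\otimes\Omega),\qquad H^{0,2}=H^1(E/F).
\]
By \eqref{eq:F}, the first space is spanned by a nowhere vanishing section $\omega=s\,dt$. We choose the sign of the cup product so that $\omega\cdot\overline\omega>0$.

The N\'eron model $G\to\PP^1$ of $\mathcal A$ has connected fibers, and its sheaf of holomorphic sections fits into an exact sequence
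\begin{equation}\label{eq:exp}
0\longrightarrow j_*\VV\longrightarrow E/F\longrightarrow\OO(G)\longrightarrow0.
\end{equation}
Consequently, a section of $G$ has a class in $\Lambda_{\mathcal A}$, and this class is orthogonal to $\omega$. For the Jacobian of a fibered surface, the section defined by a divisor of relative degree zero has the class of that divisor, up to sign; see \cite{Zuc76}.

\subsection{Local moduli spaces}
From now on $g=4$. Let $B$ be a small polydisc with coordinates $t_1,\dots,t_\delta$, whose center $0$ is the given configuration. The space $H^0(\Sym^2F\otimes\Omega)$ has dimension $15$. Define
\begin{equation}\label{eq:mu}
\mu\colon H^0(\Sym^2F\otimes\Omega)\longrightarrow T_0^*B,\qquad q\,dt\longmapsto\sum_i\ell_i^2(q)\,dt_i.
\end{equation}

\begin{proposition}\label{prop:moduli}
If $\mu$ is injective, then the small deformations of $\mathcal A$ as an abelian pencil of K3 type are parametrized by a submanifold $\mathscr M\subset B$ of codimension $15$. Its conormal space at $0$ is the image of $\mu$.
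\end{proposition}

\begin{proof}
The local system $\VV$ extends uniquely to the complement of the divisors $t=t_i$ in $\PP^1\times B$. Extend the associated flat bundle with nilpotent residues, and let $\mathcal L\to\PP^1\times B$ be its bundle of Lagrangian subspaces. The subbundle $F$ defines a smooth rational curve in $\mathcal L$, whose normal bundle is an extension
\[
0\longrightarrow\Sym^2F^*\longrightarrow\mathcal N\longrightarrow T_0B\otimes\OO\longrightarrow0.
\]
We compute the connecting map on $\partial=\sum\dot t_i\,\partial/\partial t_i$. Away from $\Sigma$, lift $\partial$ horizontally. Near $t_i$, lift $\partial+\dot t_i\,\partial/\partial t$ instead. This field annihilates $t-t_i$, so its horizontal lift is holomorphic. The two resulting sections of $\mathcal N$ differ by $\dot t_i\,\theta(\partial/\partial t)$, up to a sign independent of $i$. Under Serre duality, this cocycle pairs with $q\,dt$ to give $\sum\dot t_i\,\ell_i^2(q)$. Hence the connecting map is, up to sign, the transpose of $\mu$.

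Since $H^0(\Sym^2F^*)=0$, it follows that $H^1(\mathcal N)=0$ and that $H^0(\mathcal N)\subset T_0B$ is the annihilator of the image of $\mu$. By Kodaira's theorem \cite{Kod}, a compact submanifold with $H^1(\mathcal N)=0$ moves in a smooth complete family with tangent space $H^0(\mathcal N)$. Each nearby curve lies over a single point $b\in B$, and there it defines a Lagrangian subbundle $F_b$. This gives the submanifold $\mathscr M$.

The splitting type \eqref{eq:F} persists because $H^1(\mathcal End\,F)=0$. Positivity of the imaginary part of the period matrix persists on compact subsets of $\PP^1\setminus\Sigma$. It also persists near $t_i$. Indeed, the matrix $\tau'$ in \eqref{eq:tau} is a fiber coordinate on $\mathcal L$, so it is holomorphic in $(t,b)$. Its lower block therefore keeps a positive imaginary part, while $\operatorname{Im}\tau_{11}\to+\infty$ as $t\to t_i$.

Thus $(\VV,F_b)$ is a principally polarized integral variation of Hodge structure of weight one. Such a variation comes from a unique abelian scheme \cite[4.4.3]{Del}.
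\end{proof}

\subsection{The derivative of a period}
Over $\mathscr M$ the lattices $\Lambda_{\mathcal A_b}$ are identified with a fixed lattice $\Lambda$. Choose generators $\omega_b=s\,dt$ depending holomorphically on $b$.

Call a global section of $E\otimes\Omega(\Sigma)$ \emph{admissible} if its residue at each $t_i$ lies in the image of $R_i$. An admissible form is $\nabla$-exact near $t_i$, with a holomorphic primitive, because $k+R_i$ is invertible for $k\ge1$. Its de Rham class therefore lies in
\[
\Lambda\otimes\CC=\operatorname{im}\big(H^1_c(\PP^1\setminus\Sigma,\VV_\CC)\to H^1(\PP^1\setminus\Sigma,\VV_\CC)\big).
\]

\begin{lemma}\label{lem:derivative}
Let $\eta$ be admissible, with $\Res_{t_i}\eta=R_iv_i$. Up to a universal nonzero factor, the differential at $0$ of the function $b\mapsto\omega_b\cdot[\eta]$ is the restriction to $\mathscr M$ of
\[
\sum_i\ell_i(s)\,\ell_i(v_i)\,dt_i.
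\]
\end{lemma}

\begin{proof}
Let $\partial=\sum\dot t_i\,\partial/\partial t_i$ be tangent to $\mathscr M$. Differentiating outside small discs around $\Sigma$, we see that $\partial[\omega_b]$ is represented by $\alpha=(\nabla_\partial s)\,dt$. This form is admissible, with residues $-\dot t_iR_is(t_i)$. A local primitive $\beta_i$ of $\alpha$ near $t_i$ thus satisfies $\ell_i(\beta_i)=-\dot t_i\,\ell_i(s)$.

Choose cutoff functions $\chi_i$ equal to one near $t_i$. The form $\alpha-\nabla\sum\chi_i\beta_i$ has compact support and represents $[\alpha]$. Since $\langle\alpha,\eta\rangle=0$ for reasons of type, Stokes' theorem gives
\[
[\alpha]\cdot[\eta]=\pm2\pi\sqrt{-1}\sum_i\langle\beta_i(t_i),R_iv_i\rangle
=\pm2\pi\sqrt{-1}\sum_i\dot t_i\,\ell_i(s)\,\ell_i(v_i).\qedhere
\]
\end{proof}

\section{The family of K3 surfaces of degree twelve}

\subsection{Explicit models}
Take homogeneous coordinates $z,c,u_1,u_2\in\CC$ and $p,q,r,w\in\CC^3$ on $\PP^{15}$, and number the components of a vector in $\CC^3$ by $0,1,2$. The spinor tenfold is defined by
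\begin{equation}\label{eq:spinor}
\begin{aligned}
zw&=p\times q-cr,& zu_1&=-r\cdot q,& zu_2&=r\cdot p,\\
u_1p+u_2q&=-r\times w,& cu_1&=q\cdot w,& cu_2&=-p\cdot w.
\end{aligned}
\end{equation}
Here $c,p,q,r$ are the entries of a skew $5\times5$ matrix. The first row equates $z\cdot(u,w)$ with its vector of Pfaffians, and the second row says that $(u,w)$ lies in its kernel. Mukai \cite{Muk} proved that a general $\PP^7$ cuts out a general polarized K3 surface $(X,h)$ of degree twelve.

The tenfold is homogeneous, so we may assume that $o\in X$ is the point where only $z$ is nonzero. A general $\PP^7$ through $o$ meets the tangent space $u=w=0$ in a plane, which determines a general pencil of skew forms in five variables. Such pencils form one orbit of $\mathrm{GL}_5$. We may therefore use $z,x_1,x_2,w,u$ as coordinates on $\PP^7$, with
\begin{equation}\label{eq:section}
p=(x_1,x_2,0)+p',\qquad q=(0,x_1,x_2)+q',\qquad r=Mw+Nu.
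\end{equation}
Here $c$ and the components of $p',q'$ are linear forms in $(u,w)$, and $M,N$ are matrices of sizes $3\times3$ and $3\times2$. Let $\mathscr P$ be the vector space of all parameters $(c,p',q',M,N)$. The pencil of skew forms in \eqref{eq:section} is given by multiplication of binary linear forms, so it is preserved by a copy of $\mathrm{SL}_2$. This group acts on $\mathscr P$, and it acts transitively on the line with coordinate $t=u_2/u_1$.

In the chart $z=1$, the functions $x_1,x_2$ are local coordinates on $X$ at $o$. The first row of \eqref{eq:spinor} gives $w=v(x)+O(|x|^3)$ and $u_j=f_j(x)+O(|x|^4)$, where
\begin{equation}\label{eq:cubics}
\begin{gathered}
v(x)=(x_2^2,-x_1x_2,x_1^2),\qquad (m_0,m_1,m_2)=Mv(x),\\
f_1=-x_1m_1-x_2m_2,\qquad f_2=x_1m_0+x_2m_1.
\end{gathered}
\end{equation}
Thus $u_1,u_2$ span the sections of $h$ that vanish to order three at $o$. The linear map $M\mapsto(f_1,f_2)$ has only the scalar matrices in its kernel. By a dimension count it is surjective, so $f_1,f_2$ are general binary cubics.

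The map $v$ parametrizes the conic
\[
Q(w)=w_0w_2-w_1^2=0.
\]
We may assume that $M$ has distinct eigenvalues $\lambda_1,\lambda_2,\lambda_3$, and that its eigenvectors $w^{(1)},w^{(2)},w^{(3)}$ lie off this conic.

\begin{proposition}\label{prop:pencil}
For general parameters, the pencil $\langle u_1,u_2\rangle$ has three simple base points $y_1,y_2,y_3$ besides $o$. Let $Y$ be the blow-up of $o,y_1,y_2,y_3$, with exceptional curves $e_0,e_1,e_2,e_3$. Then $t$ defines a fibration $\pi\colon Y\to\PP^1$ in integral curves of arithmetic genus four. Exactly $40$ fibers are singular. Each of them has a single node, which lies on none of the curves $e_j$. The Jacobian of $\pi$ is an abelian pencil of K3 type.
\end{proposition}

\begin{proof}
The assertions are constructible conditions. We may therefore take very general parameters, so that $\operatorname{Pic}X=\ZZ h$ and all members of $|h|$ are integral.

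\emph{Base points:} Put $u=0$ and $w=w^{(i)}$. The equations $p\cdot w=q\cdot w=0$ are affine linear in $x$, with determinant $Q(w)\ne0$. For their solution, both $p\times q$ and $r$ are multiples of $w$, so \eqref{eq:spinor} holds for a unique $z$. This gives a base point $y_i$. Since $h^2=12=3^2+3$, these three base points are simple and there are no others besides $o$. The cubics $f_1,f_2$ are coprime, so $\pi$ is a morphism and its fibers are the strict transforms of the members of the pencil. The fiber class and the canonical class of $Y$ are
\[
C=h-3e_0-e_1-e_2-e_3,\qquad K=e_0+e_1+e_2+e_3.
\]
From $K\cdot C=6$ we get arithmetic genus four.

\emph{Geometric genus of the fibers:} Curves of geometric genus $\gamma$ on a K3 surface move in families of dimension at most $\gamma$. Chen \cite{Chen} proved that, for general $(X,h)$, the general member of every component of the family of such curves in $|h|$ is nodal. Suppose that some fiber has geometric genus at most two for general $o$. A reduced curve has finitely many triple points, so by moving $o$ we obtain a two-dimensional family of such curves. It is dense in a component with $\gamma=2$, and all its members have triple points. This contradicts Chen's theorem. Hence each fiber has at most one singular point.

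\emph{Points on the exceptional curves:} The curves $e_1,e_2,e_3$ are sections, so the fibers are smooth along them. A singular point on $e_0$ must be one of the ramification points $[x]$ of $(f_1:f_2)$. Moreover, the quartic term of the corresponding member
\[
\alpha u_1+\beta u_2=r\cdot(\beta p-\alpha q)
\]
must vanish at $x$. The matrix $N$ does not affect $f_1,f_2$. Its contribution to this quartic term is
\[
N\binom{f_1(x)}{f_2(x)}\cdot\big(\beta\,(x_1,x_2,0)-\alpha\,(0,x_1,x_2)\big).
\]
Neither $(f_1(x),f_2(x))$ nor the last vector is zero. So the quartic term does not vanish for general $N$.

\emph{The remaining points:} Put $u_1=1$ and $u_2=0$. Then \eqref{eq:spinor} reduces to
\[
p=-r\times w,\qquad c=q\cdot w,\qquad z=-r\cdot q.
\]
Eliminating $z,x_1,x_2$ leaves the curve $\varphi=\psi=0$ in the affine space with coordinates $w$, where
\[
\varphi=(r\times w)_2+p_2',\qquad \psi=x_1w_1+x_2w_2+q'\cdot w-c.
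\]
Fix $r,p_0',p_1'$, and hence the polynomials $x_1(w),x_2(w)$. The remaining parameters add an arbitrary polynomial of degree at most one to $\varphi$ and, independently, one of degree at most two to $\psi$.

A singularity other than a node at a given point therefore has codimension at least five. Indeed, $\varphi=\psi=0$ gives two conditions. Either $d\varphi=0$, which gives three more, or $\psi$ has a degenerate critical point on the smooth surface $\varphi=0$, which also gives three. Letting the point move, we find that the fiber $t=0$ has such a singularity only on a set of codimension at least two in $\mathscr P$. By the action of $\mathrm{SL}_2$, the same holds for every $t$. So for general parameters all singularities are nodes.

\emph{Numerical invariants:} The Euler number of $Y$ is $28=2\cdot(-6)+\delta$, whence $\delta=40$. The vanishing cycles are nonseparating, and therefore primitive. The rank four bundle $F=\pi_*\omega_\pi$ has degree $\chi(\OO_Y)+3=5$, and $h^0(F\otimes\Omega)=p_g(Y)=1$. This forces \eqref{eq:F}.
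\end{proof}

\subsection{The lattices of the pencil}
Since the fibers are integral and nodal, we have $R^1\pi_*\ZZ=j_*\VV$ and $R^2\pi_*\ZZ=\ZZ$. The Leray spectral sequence identifies $\Lambda$ with $C^\perp/\ZZ C$, where the complement is taken in $H^2(Y,\ZZ)$. Put
\[
\nu=e_0-e_1-e_2-e_3,\qquad A=\Big\{a\in\CC^3\colon\sum a_i=0\Big\},\qquad \nu_a=\sum_{i=1}^3a_ie_i\quad(a\in A).
\]
There is an orthogonal decomposition
\begin{equation}\label{eq:decomposition}
\Lambda\otimes\CC=H^2(X,\CC)_{\mathrm{prim}}\oplus\{\nu_a\colon a\in A\}\oplus\CC\nu,
\end{equation}
with summands of dimensions $21$, $2$ and $1$.

\begin{lemma}\label{lem:lattice}
The lattice $\Lambda$ is odd and unimodular of signature $(2,22)$, and $\nu^\perp\cong T_{19}$.
\end{lemma}

\begin{proof}
Since $C\cdot e_1=1$, the lattice $\Lambda$ is isometric to the complement of the unimodular lattice $\langle C,e_1\rangle$ in $H^2(Y,\ZZ)$. It is therefore unimodular of signature $(2,22)$, and it is odd because $8\nmid20$.

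The vector $\nu$ has square $-4$. It is characteristic, since $\nu\equiv K\pmod 2$. It is primitive, since a characteristic vector of an odd lattice is not divisible by two. Hence $\nu^\perp$ is even, of signature $(2,21)$, with discriminant group $\ZZ/4$. The four nondegenerate quadratic forms on $\ZZ/4$ are distinguished by their signatures modulo $8$, so $\nu^\perp$ and $T_{19}$ have the same discriminant form. An even indefinite lattice of rank at least three with cyclic discriminant group is determined by its signature and discriminant form \cite[Cor.~1.13.3]{Nik}.
\end{proof}

\subsection{Quadrics through the nodes}
Let $L=K+C=h-2e_0$. Its sections are the linear forms in $(u,w)$. The resulting map to $\PP^4$ sends $e_0$ onto the conic $Q=0$ in the plane $u=0$, and it sends $e_i$ to the point $w^{(i)}$ of that plane. On each fiber it is the canonical map to a hyperplane through this plane.

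We have $\pi_*L=F(-1)=\OO(1)\oplus\OO^{\oplus3}$ and $2L=\omega_\pi^{2}\otimes\pi^*\Omega$. Therefore
\[
H^0(\Sym^2F\otimes\Omega)=\Sym^2H^0(L)
\]
is the space of quadrics in $\PP^4$. On $F_{t_i}$, the form $\ell_i$ is a nonzero multiple of the residue at the node. We regard it as a trivialization of $\omega_\pi$ at that point. Formula \eqref{eq:mu} then defines $\mu$ on all of $H^0(2L)$.

\begin{lemma}\label{lem:injective}
Both maps $\Sym^2H^0(L)\to H^0(2L)\xrightarrow{\ \mu\ }T_0^*B$ are injective.
\end{lemma}

\begin{proof}
A quadric vanishing on $Y$ contains the conic $Q=0$ and the point $w^{(1)}$, so it contains the plane $u=0$. Its restriction to a hyperplane through this plane is then a product of two linear forms. This product vanishes on an integral curve spanning the hyperplane, so it is zero. Hence the first map is injective.

Let $Z$ be the set of nodes. The kernel of the second map is $H^0(I_Z(2L))$. The Koszul complex of $d\pi$ gives
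\[
0\longrightarrow\OO_Y(K-2C)\longrightarrow\Omega^1_Y(K)\longrightarrow I_Z(2L)\longrightarrow0.
\]
By Hartogs' theorem, $H^0(\Omega^1_Y(K))\subset H^0(\Omega^1_X)=0$. By Serre duality, it remains to show that
\[
d\pi\colon H^1(T_Y)\longrightarrow H^1(\pi^*T_{\PP^1})=H^0(F^*(2))
\]
is surjective. The source has dimension $28$ and classifies first order deformations of $(X,o,y_1,y_2,y_3)$. The target has dimension $7$.

The kernel consists of the deformations to which $\pi$ extends. Along such a deformation $C$ extends, and hence so does $h$. If the induced deformation of $(X,h,o)$ is trivial, then the pencil is constant, because it consists of all sections of $h$ vanishing to order three at $o$. Its simple base points $y_i$ are then constant as well. So the kernel has dimension at most $19+2=21$, which proves surjectivity.
\end{proof}

\subsection{The residue vector}
We identify $\omega$ with the holomorphic two-form on $Y$, whose divisor is $\sum e_j$. For a quadric $P\in\Sym^2H^0(L)$, the quotient $P/\omega$ is a relative one-form with at most simple poles along the curves $e_j$. Its residues depend only on the restriction of $P$ to the plane $u=0$.

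The form $Q/\omega$ is regular along $e_0$. Its residues along $e_1,e_2,e_3$ are constants, and they form a vector $a^*\in A$. Up to scaling and the numbering of the $y_i$, this vector depends only on $(X,h,o)$.

\begin{lemma}\label{lem:residue}
The vector $a^*$ is a nonzero multiple of $(\lambda_2-\lambda_3,\ \lambda_3-\lambda_1,\ \lambda_1-\lambda_2)$.
\end{lemma}

\begin{proof}
Trivialize $h$ near a base point. Up to a constant factor, the restriction of $P/\omega$ to a fiber is
\[
\frac{P}{u_1^2}\,\frac{\omega}{dt}=\frac{P\,\omega}{du_1\wedge du_2}\,\frac{du_1}{u_1}.
\]
Let $P$ be a quadratic form in $w$. The residue along $e_i$ is $\kappa_iP(w^{(i)})$, with $\kappa_i\ne0$ independent of $P$. In particular $a_i^*=\kappa_iQ(w^{(i)})\ne0$. The residue at an unramified point $[x]$ of $e_0$ is a fixed multiple of $P(v(x))/W(x)$, where $W$ is the Jacobian determinant of $f_1,f_2$.

Now take
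\[
P(w)=w_0(Mw)_2+w_2(Mw)_0-2w_1(Mw)_1.
\]
Then $P(w^{(i)})=2\lambda_iQ(w^{(i)})$, and \eqref{eq:cubics} gives $P(v(x))=x_1f_2-x_2f_1$. The fiber $t=0$ meets $e_0$ at the three roots of $f_2$, where we may put $x_2=1$. At these roots Euler's identity gives $W=-3f_1\,\partial_1f_2$, so that $P(v)/W=1/(3\,\partial_1f_2)$. These three numbers add up to zero. The residue theorem on the fiber now gives $\sum\lambda_ia_i^*=0$. Together with $\sum a_i^*=0$, this proves the lemma.
\end{proof}

\begin{lemma}\label{lem:moves}
For general $X$, the point $[a^*]\in\PP(A)$ is not locally constant as a function of $o\in X$.
\end{lemma}

\begin{proof}
The symmetric expression
\[
J=\frac{\big((a_1^*)^2+(a_2^*)^2+(a_3^*)^2\big)^3}{(a_1^*a_2^*a_3^*)^2}
\]
is a rational function of the pair $(\PP^7,o)$. By Lemma~\ref{lem:residue} it is a nonconstant function of $M$ alone. The matrix $M$ is determined by the subspace $\PP^5=\{u=0\}$ of $\PP^7$. Hence $J$ does not change when $\PP^7$ moves while $o$ and this $\PP^5$ stay fixed.

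Suppose that $J$ is independent of $o$. Then it descends to a rational function on the Grassmannian, whose tangent space at our $\PP^7$ is $H^0(h)\otimes(\CC^{16}/\CC^8)$. Let $V_k(o)\subset H^0(h)$ be the space of sections vanishing to order at least $k$ at $o$. By the preceding paragraph, $dJ$ vanishes on $V_3(o)\otimes(\CC^{16}/\CC^8)$ for all $o$ in an open subset of $X$.

Let $V$ be the span of these spaces $V_3(o)$. Differentiate a local family of sections $\sigma_o\in V_k(o)$ with respect to $o$. The result lies in $V_{k-1}(o)$, and its leading term is minus a partial derivative of the leading term of $\sigma_o$. The partial derivatives of two general binary cubics span all binary quadratic forms. Thus $V$ contains $V_2(o)$. Two more differentiations show that it contains $V_1(o)$ and $V_0(o)=H^0(h)$. Hence $dJ=0$, a contradiction.
\end{proof}

\section{The \texorpdfstring{$D_{19}$}{D19}-family of abelian pencils}

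By Proposition~\ref{prop:moduli} and Lemma~\ref{lem:injective}, the Jacobian of $\pi$ has a smooth deformation space $\mathscr M$ of dimension $40-15=25$. Three parameters account for the choice of the coordinate $t$.

Let $\mathscr K$ be the local moduli space of $(X,h,o)$ together with a coordinate on the pencil. It is smooth of dimension $24$, and it maps to $\mathscr M$. Torelli's theorem holds over any field \cite{Ser}, so the polarized Jacobian determines the generic fiber of $\pi$ over $\CC(t)$. It therefore determines the relatively minimal fibration $Y$, and hence $(X,h,o)$. Thus $\mathscr K\to\mathscr M$ has discrete fibers. After moving the base point to a general point and shrinking, we may regard $\mathscr K$ as a smooth hypersurface in $\mathscr M$.

We now determine the components of $\omega_b$ in the last two summands of \eqref{eq:decomposition}.

\subsection{A section of the theta divisor}

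\begin{proposition}\label{prop:theta}
We have $\omega_b\cdot\nu=0$ for all $b\in\mathscr M$ near $0$.
\end{proposition}

\begin{proof}
The sequence \eqref{eq:exp} defines a holomorphic family of semi-abelian varieties $G$ over $\PP^1\times\mathscr M$. Cover $\PP^1$ by small discs in such a way that each point of $\Sigma$ lies in the closure of only one of them. Over a disc that misses $\Sigma$, choose a Riemann theta divisor in $G$. Over the disc containing $t_i$, take the zeros of
\[
\sum_{n\in\ZZ^4}\exp\Big(\pi\sqrt{-1}\,\big(n\cdot\tau n-n_1\tau_{11}+2\,n\cdot\zeta\big)\Big),\qquad\zeta\in\CC^4.
\]
By \eqref{eq:tau}, the logarithm enters only through the factors $(t-t_i)^{n_1(n_1-1)/2}$. So the series is holomorphic across $t=t_i$. Its divisor is preserved by $\zeta\mapsto-\zeta-(0,\tau_{12},\tau_{13},\tau_{14})$.

Two theta divisors of the same principal polarization differ by a unique translation. The local pairs therefore glue to a $G$-torsor $\mathcal P$ with a divisor $\Theta$, and the local symmetries glue to an involution $\iota$ of $\mathcal P$. For $b=0$, Riemann's theorem and its extension to irreducible nodal curves \cite[Ch.~III]{Fay} identify $\mathcal P$ with the relative Picard scheme of degree three. Then $\Theta$ is the determinantal divisor of effective line bundles, and $\iota(D)=\omega_\pi-D$.

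The divisor $D=e_1+e_2+e_3$ defines a section of $\Theta$ over $\PP^1\times\{0\}$. The points $w^{(i)}$ span the plane $u=0$. Hence, on every fiber $C_t$, the space $H^0(\omega_{C_t}-D)$ is spanned by the restriction of $\omega$. By Riemann--Roch, $h^0(C_t,D)=1$ as well. At such a point the determinantal divisor is smooth, and its conormal line is the image of
\[
H^0(C_t,D)\otimes H^0(\omega_{C_t}-D)\longrightarrow H^0(\omega_{C_t}).
\]
So $\Theta$ is smooth over $\PP^1\times\mathscr M$ along the section, with vertical tangent bundle
\[
\ker\big(\omega\colon F^*\to\Omega\big)\cong\OO(-1)^{\oplus3}.
\]
This bundle has no cohomology. The normal bundle of the section in $\Theta$ thus has $H^1=0$ and $H^0\cong T_0\mathscr M$. By Kodaira's theorem, the section extends to a holomorphic family of sections $D_b$ for $b\in\mathscr M$.

The difference $\iota(D_b)-D_b$ is a section of $G$. For $b=0$ it is given by the divisor $K-2D=\nu$, so its class is $\pm\nu$ for all $b$. The class of a section is orthogonal to $\omega_b$.
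\end{proof}

By Lemma~\ref{lem:lattice}, the period map of $\mathscr M$ therefore takes values in $\mathscr D^+(T_{19})$.

\subsection{The two new periods}
For $a\in A$, put $\varpi_a(b)=\omega_b\cdot\nu_a$. These functions vanish on $\mathscr K$.

\begin{proposition}\label{prop:new}
At a point of $\mathscr K$, the differential of $\varpi_a$ on $\mathscr M$ is zero if and only if $a\in\CC a^*$.
\end{proposition}

\begin{proof}
Taking residues gives an exact sequence
\[
0\longrightarrow F\longrightarrow\pi_*\omega_\pi(e_1+e_2+e_3)\longrightarrow A\otimes\OO\longrightarrow0.
\]
Since $H^1(F)=0$, there is a global relative form $\rho_a$ with residues $a_1,a_2,a_3$.

The first cohomology of the fibers punctured along $e_1,e_2,e_3$ is an extension of the constant system $A$ by $\VV_\CC$. By the Gysin sequence, its extension class sends $a$ to $\nu_a$, up to a universal nonzero factor. As the residues of $\rho_a$ are constant, the Gauss--Manin derivative $\eta_a=\nabla\rho_a$ takes values in $E$, and it represents this extension class.

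The nodes are disjoint from the punctures. So the Picard--Lefschetz formula for $\rho_a$ is the same as for a regular form. It shows that $\eta_a$ is admissible, with residue $R_iv_i$, where $v_i\in F_{t_i}$ is any form having the same residue at the node as $\rho_a$. In other words, $\ell_i(v_i)=\ell_i(\rho_a)$. By Lemma~\ref{lem:derivative}, the differential $d\varpi_a$ is a nonzero multiple of the restriction to $\mathscr M$ of
\[
\sum_i\ell_i(s)\,\ell_i(\rho_a)\,dt_i=\mu(\omega\rho_a),\qquad\text{where }\omega\rho_a\in H^0(2L).
\]
By Proposition~\ref{prop:moduli} and Lemma~\ref{lem:injective}, it vanishes exactly when $\omega\rho_a$ lies in $\Sym^2H^0(L)$.

The section $\omega\rho_a$ vanishes on $e_0$. If it is a quadric, its restriction to the plane $u=0$ is therefore a multiple of $Q$, and $a\in\CC a^*$. Conversely, for $a=a^*$ we may take $\rho_a=Q/\omega$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}\,\ref{partI}}]
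It remains to compute the rank of the period map and the transcendental lattice. Normalize $\omega$ in an affine chart of $\mathscr D^+(T)$. Choose a basis $a,a'$ of $A$ with $a\notin\CC a^*$ at the base point. By \eqref{eq:decomposition}, the equations $\varpi_a=\varpi_{a'}=0$ cut out, transversally, the $19$-dimensional period domain of K3 surfaces of degree twelve. Complete them to local coordinates $(\xi_1,\dots,\xi_{19},\varpi_a,\varpi_{a'})$ on $\mathscr D^+(T)$.

By Proposition~\ref{prop:new}, the function $\varpi_a$ is a reduced equation of $\mathscr K$ in $\mathscr M$. Hence $\phi=\varpi_{a'}/\varpi_a$ is holomorphic on $\mathscr M$. By the same proposition, its value at a point of $\mathscr K$ is characterized by
\[
a'-\phi\,a\in\CC a^*.
\]
On $\mathscr K$, the map $\xi$ is the period map of $(X,h)$, and it is a submersion by the local Torelli theorem. By Lemma~\ref{lem:moves}, the function $\phi$ is not constant on its general fiber. Thus $(\xi,\phi)$ has rank $20$ at a general point of $\mathscr K$, and $(\xi,\phi,\varpi_a)$ has rank $21$ on $\mathscr M$ near that point.

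Off $\mathscr K$, the substitution $(\phi,\varpi_a)\mapsto(\varpi_a,\phi\,\varpi_a)$ is a local isomorphism. So the period map has rank $21$ there. Its image contains an open subset $U$ of $\mathscr D^+(T)$. No nonzero vector of $T$ is orthogonal to all of $U$, and hence the very general member of $\mathscr M$ has transcendental lattice $T$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}\,\ref{partII}}]
Each member of $\mathscr M$ carries the section $\iota(D_b)-D_b$. It is algebraic, being a holomorphic section of the N\'eron model over $\PP^1$.

A pencil with a section is defined over a finitely generated field. By spreading out, all these pairs occur in countably many algebraic families over smooth irreducible bases. We may take the families so that all members are abelian pencils of K3 type with $40$ singular fibers, and so that the lattice and the class of the section are locally constant. By Borel's theorem \cite{Bor}, each family has an algebraic period map to $\mathrm O^+(T)\backslash\mathscr D^+(T)$. The images are constructible, and together they cover the image of $U$. By Baire's theorem, one of them is Zariski dense, so it contains a dense Zariski open subset.
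\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}\,\ref{partIII}}]
Embed the given quadratic space in $T\otimes\QQ$. Its $(2,0)$-line determines an oriented positive definite plane. The group $\mathrm{SO}(T\otimes\mathbb R)$ acts transitively on such planes, and $\mathrm{SO}(T\otimes\QQ)$ is dense in it. After changing the embedding by a rational isometry, the $(2,0)$-line therefore lies in $U$. It is then the period of a member $\mathcal A$ of $\mathscr M$. By irreducibility, the embedded space is $T_{\mathcal A}\otimes\QQ$.

Finally, $T_n$ embeds in $T$ for $n\le19$. A rational quadratic space of signature $(2,k)$ with $k\le18$ embeds in $T\otimes\QQ$ by the Hasse--Minkowski theorem, because the codimension is at least three.
\end{proof}

\begin{corollary}
The generic fiber of a very general member of $\mathscr M$ is not isogenous, over $\CC(t)$, to the Jacobian of a curve over $\CC(t)$.
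\end{corollary}

\begin{proof}
Otherwise, the Leray spectral sequence would identify $T\otimes\QQ$ with the transcendental cohomology of a surface with $p_g=1$ and $q=0$. By Noether's formula, the minimal model of such a surface has $b_2=22-c_1^2\le22$. But $T$ has rank $23$.
\end{proof}

\begin{remark}\label{rem:20}
Schottky's cusp form has weight $8$, and it vanishes exactly on the closure of the Jacobian locus in genus four \cite{Igu}. On an abelian pencil of K3 type with $g=4$, it defines a section of $(\det F)^{8}=\OO(40)$ that vanishes on $\Sigma$. Unless the whole pencil lies in that closure, we get $\delta\le40$ and $\operatorname{rank}\Lambda\le24$. So $T_{20}$ is the only further member of the sequence that such a pencil could have as its transcendental lattice.

Our family attains the bound on $\delta$, and the even sublattice of its lattice $\Lambda$ is $T_{20}$. The section of Proposition~\ref{prop:theta} is what confines its periods to $\nu^\perp$. We do not know whether there is another family with $\delta=40$ that has no such section.
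\end{remark}

\end{document}
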